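# The least entangled eigenstates of a one-dimensional Fermi gas in continuous and homogeneous space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement of an interval of length $\ell$ in all plane-wave eigenstates of $N$ free fermions on a ring of length $L$, with no restriction on the energy. For the von Neumann entropy and the Rényi entropies of order $\alpha<1$, we prove that the ground-state value is the exact minimum once $N\sin(\pi\ell/L)$ exceeds a constant depending only on $\alpha$. The next value is attained by the lowest particle-hole excitation. Every additional Fermi sea costs, asymptotically, at least the universal excess entropy of that state. At fixed $\ell/L$, the least entropy of a state lying $q\le N/2$ particle-hole pairs away from a Fermi sea is $\frac16(1+1/\alpha)\ln(Nq)+O(1)$.

## 1. Introduction

The entanglement between a region $A$ of a many-body system and its complement is measured by the Rényi entropies
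$$S_\alpha=\frac1{1-\alpha}\ln{\rm Tr}\,\rho_A^\alpha ,$$
whose limit $\alpha\to1$ is the von Neumann entropy. In conformal one-dimensional ground states they grow logarithmically, with a coefficient fixed by the central charge [2]. For $N$ free fermions on a ring and an interval of relative length $X=\ell/L$, Calabrese, Mintchev and Vicari [1] obtained
$$S_\alpha^0(N)=\frac16\Big(1+\frac1\alpha\Big)\ln(2N\sin\pi X)+E_\alpha+o(1),\tag{1}$$
where $E_\alpha$ is the constant of Jin and Korepin [3]. They also studied the lowest particle-hole excitation numerically.

Excited states have been treated mostly one family at a time. Lattice states with a fixed number of macroscopic Fermi seas are described by the Fisher–Hartwig formula [4,5]. Fixed low-lying excitations are described by conformal field theory [6], and the continuation in $\alpha$ for the lowest particle-hole state was found in [7]. The corresponding Toeplitz minors, for smooth symbols, were evaluated in [8].

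Less is known about all eigenstates together. Bocini and Fagotti [9] excluded an area law for the eigenstates of the critical Ising chain and conjectured their minimal entropy. In a related continuous problem, Abreu and Speckbacher [10] proved that intervals maximize the top eigenvalue of the band-limited concentration operator. These works do not determine the least entangled eigenstate of the gas.

In this paper we show that $S^0_\alpha(N)$ is a sharp lower bound for every plane-wave eigenstate, and we identify the second lowest entropy. We also extend (1) to a sharp bound depending on the number of particle-hole pairs. The estimates are uniform in the occupied momenta, which may depend on $N$ arbitrarily.

### 1.1 The model and its lattice counterpart

We consider the Slater determinants of the waves $e^{2\pi ikx/L}$, $k\in K$, where $K\subset\mathbb Z$ and $|K|=N$. The overlap-matrix formula of [1] reads
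$$S(K)={\rm Tr}\,e_\alpha(\mathbb A_K),\qquad \mathbb A_K=(a_{j-k})_{j,k\in K},\qquad a_n=\frac{\sin\pi nX}{\pi n},\quad a_0=X,$$
with $e_\alpha(x)=\ln[x^\alpha+(1-x)^\alpha]/(1-\alpha)$. We fix $0<\alpha\le1$ and usually omit this index.

The entropy is unchanged by translating or reflecting $K$, and by $X\to1-X$. We therefore assume $0<X\le1/2$ and set
$$\sigma=\sin\pi X,\qquad \Lambda=N\sigma .$$
A *sea* is a maximal block of consecutive occupied modes, and a *gap* is the block of empty modes between two successive seas. Let $m$ be the number of seas. Let $q$ be the least number of particles that must be moved to turn $K$ into a single sea. A single sea of $n$ modes has entropy $S^0(n)$, with $S^0(0)=0$.

The matrix $\mathbb A_K$ is also the correlation matrix of the set of *sites* $K$ for free fermions on an infinite chain at filling $X$. Our results therefore also determine the least entangled sets of $N$ lattice sites.

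### 1.2 Results

Define the positive even functions
$$w_\alpha(s)=\frac{\alpha\sin\pi\alpha}{2\pi(1-\alpha)(\cosh\alpha s+\cos\pi\alpha)}\quad(\alpha<1),\qquad w_1(s)=\frac1{4\sinh^2(s/2)},$$
and
$$\Delta=\int_{-\infty}^\infty w_\alpha(s)\ln\Big(1+\frac{s^2\sigma^2}{\pi^2}\Big)ds .\tag{2}$$
Throughout, $C$ and $c$ denote positive constants depending only on $\alpha$. Their values may change from line to line. Note that $c\sigma^2\le\Delta\le C\sigma^2$.

For $\alpha=1$, an integration by parts and Binet's formula for the digamma function $\psi$ give
$$\Delta=-2\Big[\ln 2\sigma+\psi\Big(\frac1{2\sigma}\Big)+\sigma\Big].$$
This is the particle-hole scaling function of [7]. At $X=1/2$ it equals $0.540726\ldots$, the number fitted in [1].

**Theorem 1.** There is $\Lambda_0=\Lambda_0(\alpha)$ such that, for $\Lambda\ge\Lambda_0$, every $K$ satisfies
$$S(K)\ge S^0(N)+\Big(1-C\frac{\ln\ln\Lambda}{\ln\Lambda}\Big)(m-1)\Delta ,$$
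with the bracket at least $1/2$. In particular, the ground state and its translates in momentum space are the only minimizers.

**Theorem 2.** Let $\Lambda\ge\Lambda_0$ and $K_{\rm ph}=\{0,\dots,N-2\}\cup\{N\}$. Then
$$S(K_{\rm ph})=S^0(N)+\Delta\,[1+O(1/\Lambda)] .$$
If $K$ is neither a single sea nor a translate of $K_{\rm ph}$ or of its mirror image, then $S(K)\ge S^0(N)+(1+c)\Delta$.

**Theorem 3.** For all $N$, $X$ and $K$,
$$S^0(q)-C\ln(2/\sigma)\le S(K)-S^0(N)\le Cq .$$
For each $1\le q\le N/2$, some $K$ with this value of $q$ has $S(K)\le S^0(N)+S^0(q)$.

The proofs do not use (1).

## 2. The method

We first write the entropy as a positive average of logarithms of Gram determinants. Put $g_s(x)=\ln(1-x+xe^s)-sx$. Then
$$e_\alpha(x)=\int w_\alpha(s)\,g_s(x)\,ds,\qquad 0\le x\le1.\tag{3}$$
For $\alpha=1$ this is the relation between entropy and counting statistics of Klich and Levitov [11].

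To prove (3) for $\alpha<1$, note that $\ln(1+y^\alpha)$ is analytic off the negative axis. At $y=-e^{-s}+i0$ its imaginary part has $s$-derivative $-\pi(1-\alpha)w_\alpha(s)$. Cauchy's formula and an integration by parts give
$$\ln(1+y^\alpha)=(1-\alpha)\int w_\alpha(s)\ln(1+ye^s)\,ds,\qquad (1-\alpha)\int w_\alpha=\alpha .$$
Set $y=x/(1-x)$ and use that $w_\alpha$ is even. The case $\alpha=1$ follows by dominated convergence.

On the unit circle $z=e^{i\theta}$, let $A=[-\pi X,\pi X]$ and introduce
$$\phi=e^{s(1_A-X)},\qquad \langle f,g\rangle=\int f\bar g\,\phi\,\frac{d\theta}{2\pi}.$$
The Gram matrix of $\{z^k\}_{k\in K}$ is $e^{-sX}[1+(e^s-1)\mathbb A_K]$. The logarithm $F_s(K)$ of its determinant thus satisfies
$$F_s(K)={\rm Tr}\,g_s(\mathbb A_K),\qquad S(K)=\int w(s)F_s(K)\,ds .$$
Adding a mode $k$ to a finite set $B$ changes $F_s$ by
$$F_s(k|B)=\ln{\rm dist}^2\big(z^k,\ {\rm span}\{z^j:j\in B\}\big).\tag{4}$$
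This quantity decreases when $B$ grows, and so does $S(k|B)=S(B\cup\{k\})-S(B)$. This is the known submodularity of principal minors; see [12].

We shall add the modes of $K$ one at a time and compare each increment with an increment of the ground state.

## 3. The ground state of a periodic system

Let $\Phi_n(z)=\sum_{j=0}^nx_{n,j}z^{n-j}$ be the monic orthogonal polynomials for $\phi$. Their coefficients are real. Put $\Phi_n^*(z)=z^n\Phi_n(1/z)$ and $h_n=\|\Phi_n\|^2$. We use the Szegő recursion and Szegő's theorem [13, Chs. 1–2]:
$$\Phi_{n+1}=z\Phi_n-v_n\Phi_n^*,\qquad h_{n+1}=(1-v_n^2)h_n,$$
$$h_n\to1,\qquad \Phi_n^*(z)\to\exp\Big(-s\sum_{j\ge1}a_jz^j\Big)\ \text{ locally uniformly in }|z|<1 .$$
The increments
$$\epsilon_n=\ln h_n,\qquad \eta_n=S^0(n+1)-S^0(n)=\int w\,\epsilon_n\,ds$$
are nonnegative and nonincreasing in $n$. Moreover $\sum_{i\ge n}v_i^2\le\epsilon_n$.

**Lemma 1.** Let $P=5s^2(1+5|s|)$. Then
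$$\epsilon_n\le\frac{P}{n+1}\quad(n\ge0),\qquad \epsilon_n-\epsilon_{n+1}\le\frac{Cs^2(1+|s|)^{10}}{n^2}\quad(n\sigma\ge1).$$

The proof is in Appendix A. Integrating over $s$, we obtain
$$\eta_n\le\frac C{n+1},\qquad \eta_n-\eta_{n+1}\le\frac C{n^2}\quad(n\sigma\ge1).\tag{5}$$

We also need the first two coefficients of $\Phi_n$. Put $t=s\sigma/\pi$. The recursion gives
$$x_{n+1,1}-x_{n,1}=v_nv_{n-1},\qquad x_{n+1,2}-x_{n,2}=v_n(v_{n-2}+v_{n-1}x_{n-1,1}).$$
Summing from $n$ to infinity and using only the first bound of Lemma 1, we find
$$|x_{n,1}+t|\le P/n,\tag{6}$$
$$x_{n,2}=t\,(t/2-\cos\pi X)+O(1/n)\qquad(|s|\le1,\ n\ge2).\tag{7}$$

The natural scale in momentum space is $J=\lfloor1/(2X)\rfloor$. It satisfies $1/4\le JX\le1/2$, so $N/J$ is comparable to $\Lambda$. For $1\le n\le J$ we have $a_n\ge2X/\pi$. We claim that
$$S^0(J)\le C,\qquad S^0(N)\le C\ln\Lambda\quad(\Lambda\ge2).\tag{8}$$
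Indeed, for $J$ consecutive modes $\mathbb A$ is the Gram matrix in $L^2(A,d\theta/2\pi)$ of functions $e^{ik\theta}$ with $|k\theta|<1$. Truncating their Taylor series after $r$ terms shows that the $(r+1)$-th largest eigenvalue is at most $1/r!^2$. Since $e_\alpha(x)\le Cx^{\alpha/2}$, the first bound follows. The second then follows from (5).

## 4. Excited states in periodic systems

### 4.1 Gain and deficit

A *sweep* starts from a mode $k_0$ and enlarges an interval by one adjacent mode at a time, on either side, until it covers $K$. It may continue further. The *rank* $r(k)$ is the number of modes reached before $k$, so $r(k)\ge|k-k_0|$.

For $k\in K$, let $K_k$ be the set of occupied modes reached before $k$. By (4),
$$G_s(k):=F_s(k|K_k)-\epsilon_{r(k)}\ge0 .$$
We shall choose the sweep at random and write $\mathbb E$ for the average. Adding the increments gives the exact identity
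$$S(K)-S^0(N)=\mathcal G-\mathcal D,\tag{9}$$
where
$$\mathcal G=\mathbb E\sum_{k\in K}\int w\,G_s(k)\,ds,\qquad \mathcal D=\sum_{n<N}\eta_n-\mathbb E\sum_{k\in K}\eta_{r(k)} .$$
The *deficit* $\mathcal D$ is nonnegative, because the ranks are distinct. The same holds at each fixed $s$, with $\epsilon_n$ in place of $\eta_n$.

To bound the *gain* $\mathcal G$, translate and reflect so that $k=n=r(k)$ and the earlier modes are $0,\dots,n-1$. Let $p$ be the monic polynomial realizing the distance in (4). Orthogonality gives
$$e^{G_s(k)}=1+\|p-\Phi_n\|^2/h_n .$$
Whenever the mode $n-j$ is empty, the coefficient of $z^{n-j}$ in $p-\Phi_n$ is $-x_{n,j}$. Expanding $p-\Phi_n$ in $\Phi_{n-1},\Phi_{n-2},\dots$ yields
$$e^{G_s(k)}\ge1+x_{n,1}^2\qquad\text{if $n-1$ is empty},\tag{10}$$
$$e^{G_s(k)}\ge1+x_{n,1}^2+(x_{n,1}x_{n-1,1}-x_{n,2})^2\qquad\text{if $n-1$ and $n-2$ are empty}.\tag{11}$$
Parseval's identity and $\max\phi/\min\phi=e^{|s|}$ give, in all cases,
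$$e^{G_s(k)}\ge1+e^{-|s|}\sum_{j:\ n-j\text{ empty}}x_{n,j}^2 .\tag{12}$$

Now take $|s|\le1/5$, so that $\gamma=e^s-1$ satisfies $|\gamma|\le1/4$. The orthogonality relations read
$$x_{n,j}+\gamma\sum_{i=1}^na_{j-i}x_{n,i}=-\gamma a_j,\qquad 1\le j\le n .$$
Since $0\le\mathbb A\le1$ and $\sum_{j\in\mathbb Z}a_j^2=X$, the vector $(x_{n,j})_{j\ge1}$ has norm at most $\frac43|\gamma|\sqrt X$. Hence $|x_{n,j}+\gamma a_j|\le|\gamma|X/3$. It follows that $|x_{n,j}|\ge0.3\,|\gamma|X$ for $1\le j\le\min(n,J)$.

Call $(j,k)$ an *inversion* if $j$ is empty, $k$ is occupied, $j$ is reached before $k$, and $|j-k|\le J$. If $\mathcal I$ counts the inversions, (12) implies
$$\mathcal G\ge c\,J^{-2}\,\mathbb E\,\mathcal I .\tag{13}$$

The central step is to show that the deficit can be made negligible.

**Lemma 2.** For $\Lambda\ge\Lambda_0$ and every $K$, there is a random sweep such that no starting mode has probability above $2/N$, and
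$$\mathcal D\le C\,\frac{\ln\ln\Lambda}{\ln\Lambda}\,\mathcal G .$$

We choose the sweep according to the variance of the particle number in the interval. As in [14], we express it through the even subadditive function $\omega(n)=|K\setminus(K+n)|$:
$$V={\rm Tr}\,\mathbb A_K(1-\mathbb A_K)=2\sum_{n\ge1}a_n^2\,\omega(n).\tag{14}$$
The terms with $n\le J$ give $\sum_{n=1}^J\omega(n)\le CJ^2V$. Averaging $\omega(n)\le\omega(i)+\omega(n-i)$ over $1\le i\le J$ gives $\omega(n)\le CJV$ for $0\le n\le J$. By subadditivity,
$$\omega(n)\le CV(n+J),\qquad n\ge0.\tag{15}$$
Abel summation gives
$$\sum_{n\le M}\frac{\sin^2\pi nX}n=\frac12\ln\frac MJ+O(1),\qquad M\ge J,\tag{16}$$
uniformly in $X$. A single sea has $\omega(n)=\min(n,N)$, so its variance is $V_0=\pi^{-2}\ln\Lambda+O(1)$.

### 4.2 States with large fluctuations

Suppose that $V\ge\frac32V_0$. Choose $k_0$ uniformly in $K$. Sweep to the right up to $\max K$, and then to the left.

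The mode $k_0+n$ is occupied with probability $1-\omega(n)/N$, and in that case it has rank $n$. By (5), (8) and (15),
$$\mathcal D\le\sum_{n<N}\eta_n\frac{\omega(n)}N\le S^0(J)+\sum_{J\le n<N}\frac Cn\min\Big(1,\frac{CVn}N\Big)\le C\ln V .$$

The derivative $\partial_s^2g_s(x)$ lies between $e^{-|s|}x(1-x)$ and $e^{|s|}x(1-x)$. For $|s|\le1/10$ we therefore have
$$\sum_{k\in K}G_s(k)\ge F_s(K)-\sum_{n<N}\epsilon_n\ge\frac{s^2}2\big(e^{-|s|}V-e^{|s|}V_0\big)\ge\frac{s^2V}{12}.$$
Thus $\mathcal G\ge cV$. Since $V\ge c\ln\Lambda$, Lemma 2 holds in this case.

### 4.3 States with small fluctuations

Suppose that $V<\frac32V_0$. Put $W=\ln\Lambda$ and $M=\lfloor N\Lambda^{-1/5}\rfloor$. For large $\Lambda$ we have $V\le W$ and $JW\le M$.

*Step 1: $K$ is close to a single sea.* Cut $\mathbb Z$ into cells of $J$ modes, and let $K'$ be the union of the cells that are more than half occupied. A cell with $u$ particles contributes $\min(u,J-u)\le2u(J-u)/J$ to $|K\triangle K'|$. Therefore
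$$|K\triangle K'|\le\frac4J\sum_{n<J}\omega(n)\le CJW .$$
The function $\omega'$ associated with $K'$ differs from $\omega$ by at most this amount. In particular, $K'$ has $\omega'(J)/J\le CW$ seas.

Call a sea or gap of $K'$ long if it has at least $M$ modes. There is at least one long sea, because $|K'|\ge N/2$.

Assume that a long gap lies between two long seas. For $n\le M$, every residue class modulo $n$ then meets an occupied, an empty and an occupied mode of $K'$, in this order. Hence $\omega'(n)\ge2n$. Keeping the terms $JW\le n\le M$ in (14) and using (16), we get
$$V\ge2\sum_{JW\le n\le M}a_n^2\,(2n-CJW)\ge\frac8{5\pi^2}\ln\Lambda-C\ln\ln\Lambda .$$
This contradicts $V<\frac32V_0$ for large $\Lambda$. So the smallest interval $I'$ containing all long seas has no long gap, and $|K\triangle I'|\le CWM$.

Translate $K$ so that it has $N_+=\lceil N/2\rceil$ nonnegative modes and $N_-=\lfloor N/2\rfloor$ negative modes. Put $I=[-N_-,N_+)$. Counting modes on each side of the origin gives $|I\triangle I'|\le|K\triangle I'|$. Hence
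$$|K\triangle I|\le CWM.\tag{17}$$

For $y\ge0$, let $\rho(y)$ be the distance from the right Fermi point, defined as $N_+-y$ inside $I$ and $y-N_++1$ outside. Define $\rho(y)$ in the same way for $y<0$, using the left Fermi point. Set
$$\mathcal Q=\sum_{y\in K\triangle I}\min(\rho(y),J)=\mathcal Q_++\mathcal Q_-,$$
where the two terms collect $y\ge0$ and $y<0$.

*Step 2: the deficit.* Remove $\lfloor N/4\rfloor$ modes from each end of $I$, and call the remainder the core. Choose $k_0$ uniformly in the core. Sweep to the right end of the core, then to its left end, and afterwards alternate between right and left.

The modes of $I$ receive the ranks $0,\dots,N-1$, and $|I\setminus K|=|K\setminus I|$. Thus
$$\mathcal D=\mathbb E\sum_{y\in K\triangle I}|\eta_{r(y)}-\eta_N| .$$
Outside the core, $r(y)\ge N/2$ and $|r(y)-N|\le2\rho(y)$. By (5), the summand is at most
$$C\min\Big(\frac{\rho(y)}{N^2},\frac1N\Big)\le\frac C{NJ}\min(\rho(y),J).$$

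Now let $y$ lie in the core, with $i$ core modes to its right. Its rank is $y-k_0$ if $k_0\le y$. Its rank is $i$ for the $i$ remaining choices of $k_0$. Since $i\eta_i\le S^0(N)$, (8) gives
$$\mathbb E\,\eta_{r(y)}\le4S^0(N)/N\le CW/N .$$
Here $\rho(y)\ge J$. Combining the two cases with (17), we obtain
$$\mathcal D\le\frac{CW}{NJ}\,\mathcal Q,\qquad \mathcal Q\le CJWM.\tag{18}$$

*Step 3: the gain.* Let $\mathcal I_+$ count the pairs with $0\le j<k\le j+J$, where $j$ is empty and $k$ is occupied. Let $\mathcal I_-$ be the mirror quantity for negative modes. Each of these pairs is an inversion with probability at least $1/3$. For the first kind it suffices that $k_0\le0$, and for the second that $k_0\ge-1$.

Appendix B shows that $\mathcal I_\pm\ge c\min(\mathcal Q_\pm,J^2)$. By (13),
$$\mathcal G\ge c\min(\mathcal Q/J^2,1).$$
Comparison with (18) gives
$$\mathcal D\le CW\max\Big(\frac JN,\frac{WM}N\Big)\mathcal G\le CW^2\Lambda^{-1/5}\,\mathcal G .$$
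This completes the proof of Lemma 2. ∎

### 4.4 The two lowest entropies

*Proof of Theorem 1.* Use the sweep of Lemma 2. Each gap is bordered by two occupied modes. Call the one reached later its *outer* mode. Different gaps have different outer modes, and (10) applies to each of them.

For a given gap, $k_0$ is at distance at least $N\Lambda^{-1/2}$ from both bordering modes with probability $1-O(\Lambda^{-1/2})$. On this event the rank $n$ of the outer mode satisfies $n\sigma\ge\Lambda^{1/2}$. By (6),
$$\ln(1+x_{n,1}^2)\ge\ln(1+t^2)-2|t|P/n .$$
After integration over $s$, this mode contributes at least $\Delta-C\sigma/n\ge\Delta(1-C\Lambda^{-1/2})$. Summing over the gaps,
$$\mathcal G\ge(1-C\Lambda^{-1/2})(m-1)\Delta .$$
The theorem follows from (9) and Lemma 2. ∎

*Proof of Theorem 2.* The squared distance of $z^N$ from the span of $1,\dots,z^{N-2}$ is $h_N+x_{N,1}^2h_{N-1}$. This gives a formula valid for every $N$:
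$$S(K_{\rm ph})-S^0(N)=\int w(s)\ln\big(1-v_{N-1}^2+x_{N,1}^2\big)\,ds .\tag{19}$$
Dropping $v_{N-1}^2$ changes the logarithm by at most $\epsilon_{N-1}-\epsilon_N$. Replacing $x_{N,1}^2$ by $t^2$ then changes it by at most $2|t|P/N+P^2/N^2$. By Lemma 1 the total error is $O(\sigma/N+N^{-2})=O(\Delta/\Lambda)$, which proves the first assertion.

If $m\ge3$, the second assertion follows from Theorem 1. Let $m=2$, and work on the event used in that proof. There $1/n\le\sigma\Lambda^{-1/2}$. Two possibilities remain.

- *The gap has at least two modes.* Then (11) applies to the outer mode. For $1/2\le s\le1$, (6) and (7) give
$$x_{n,1}x_{n-1,1}-x_{n,2}=t\,(t/2+\cos\pi X)+O(1/n)\ge c\sigma .$$
- *The gap has one mode and both seas have at least two.* The mode just beyond the outer mode is occupied, and it has an earlier empty mode at distance two. Apply (12) to it. For $-1\le s\le-1/2$, (7) gives $|x_{n+1,2}|\ge c\sigma$.

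In both cases $\mathcal G\ge(1-C\Lambda^{-1/2})\Delta+c\sigma^2$. Since $\Delta\le C\sigma^2$, (9) and Lemma 2 complete the proof, after increasing $\Lambda_0$. ∎

### 4.5 Many particle-hole pairs

We now prove Theorem 3, with no condition on $\Lambda$. We need two preliminary estimates.

*Adding modes from outside.* If $B$ lies on one side of $k$, then $S(k|B)\ge0$. If moreover $B$ contains no neighbour of $k$, then for all large $n$
$$F_s(k|B)\ge\ln(h_n+x_{n,1}^2h_{n-1}).$$
The right side tends to $\ln(1+t^2)$, so $S(k|B)\ge\Delta$. Now build any finite set $B$ outwards from one of its seas. If that sea has $n$ modes and $B$ has $m_B$ seas, we obtain
$$S(B)\ge S^0(n)+(m_B-1)\Delta .\tag{20}$$

*Perturbations of rank one.* Extend $e_\alpha$ by zero outside $[0,1]$. Under a Hermitian rank-one perturbation of norm $\tau$, the eigenvalues move through non-overlapping intervals of total length $\tau$. Since $|e_\alpha'(x)|\le C[x(1-x)]^{\alpha/2-1}$ on $(0,1)$, the trace of $e_\alpha$ changes by at most $C\tau^{\alpha/2}$.

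Adding a mode is a perturbation of rank at most two and norm at most one. This proves $S(K)\le S^0(N)+Cq$.

*The lower bound.* The longest sea has at least $N/m$ modes. By (5), its entropy is at least $S^0(N)-C\ln m$. Put $b=\lfloor q/(2m)\rfloor$. We shall prove
$$S(K)\ge S^0(N)+S^0(q)+(m-2)\Delta-C\ln2m .\tag{21}$$
If $b=0$, this follows from (20) and $S^0(q)\le C\ln2m$.

Let $b\ge1$, and now call a sea or gap long if it has at least $b$ modes. The longest sea is long. Some long gap must lie between two long seas. Otherwise the smallest interval containing the long seas would contain fewer than $mb$ empty modes and miss fewer than $mb$ particles. This would give $q\le mb\le q/2$.

After a reflection, we therefore find from left to right the longest sea, a long gap and a long sea. Choose the last two with no long sea or long gap between them. Translate so that the last $b$ modes of the gap are $0,\dots,b-1$. Define
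$$K_1=K\cap(-\infty,0),\qquad K_2=K\cap[b,(2m+2)b).$$
Then $K_1$ contains the longest sea and $K_2$ contains $b$ consecutive modes. We claim that
$$S(K_1\cup K_2)\ge S(K_1)+S(K_2)-C\ln2m .\tag{22}$$

Cover $K_2$ by $O(\ln2m)$ dyadic intervals $[d,2d)$ with $d=2^ib$. For $k\in[d,2d)$ and $j<0$, expand
$$a_{k-j}=\sum_{r\ge0}\frac{\sin\pi X(k-j)}\pi\,\frac{(3d/2-k)^r}{(3d/2-j)^{r+1}} .$$
The $r$-th term is a matrix of rank at most two and Hilbert–Schmidt norm at most $3^{-r}$. Hence $\mathbb A_{K_1\cup K_2}-\mathbb A_{K_1}\oplus\mathbb A_{K_2}$ is a sum of Hermitian rank-one terms. For each $r$ there are $O(\ln2m)$ terms, of norm at most $3^{-r}$. The rank-one estimate proves (22).

Apply (20) to $K_1$ and $K_2$, and then add the remaining modes of $K$ from left to right. Each new sea contributes at least $\Delta$. Since $q\le4mb$, (5) gives $S^0(b)\ge S^0(q)-C\ln4m$, and (21) follows. Minimizing (21) over $m\ge1$, with $\Delta\ge c\sigma^2$, proves the lower bound.

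*Sharpness.* Take two seas of $N-q$ and $q\le N/2$ modes, more than $N$ modes apart. This set has the required value of $q$. By (4), its entropy is at most $S^0(N-q)+S^0(q)\le S^0(N)+S^0(q)$. ∎

## 5. Conclusions

For $0<\alpha\le1$ and $N\sin\pi X\ge\Lambda_0$, the two least entangled plane-wave eigenstates are the ground state and the lowest particle-hole excitation, up to translation and reflection of the momenta. Their entropies differ asymptotically by the function (2).

At fixed $X$, Theorem 3 and (1) give
$$\min_{K:\ q(K)=q}S_\alpha(K)=\frac16\Big(1+\frac1\alpha\Big)\ln(Nq)+O(1),$$
uniformly for $1\le q\le N/2$. They also determine the range of validity of the ground-state formula. A sequence of states obeys (1) up to $O(1)$ exactly when $q$ stays bounded, whatever its energy. It obeys (1) up to $o(1)$ exactly when it eventually consists of single seas, by Theorem 1.

We have not optimized $\Lambda_0$, and we do not know whether the ground state is the minimizer for all $N$ and $X$. Orders $\alpha>1$ are not covered, because the proof needs the positive representation (3). Superpositions of degenerate Slater determinants and systems with boundaries also remain open.

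## Appendix A. Bounds on the ground-state increments

**First bound of Lemma 1.** We use the Selberg–Vaaler majorant [15]. For an arc $B$ and an integer $M\ge0$, there is a real trigonometric polynomial $T$ of degree at most $M$ such that $0\le T-1_B\le2$ almost everywhere and $T-1_B$ has mean $1/(M+1)$. Below, ${\rm av}$ denotes the unweighted mean on the circle.

Let $s\ne0$, and let $B$ be the arc on which $\phi$ is larger. Take $k=\lceil5|s|\rceil$ and $M=\lfloor n/k\rfloor$, and put
$$f=1-(1-e^{-|s|/k})\,T .$$
Then $f\,e^{|s|1_B/k}=1-y$, where
$$0\le y\le(e^{|s|/k}-1)(T-1_B)\le1/2 .$$
So $f$ is positive. By the Fejér–Riesz theorem, $f^k=|p|^2$ with $\deg p\le n$ and $\ln|p(0)|^2={\rm av}\ln f^k$.

Recall that $h_n\le\|p\|^2/|p(0)|^2$ and ${\rm av}\ln\phi=0$. With $Y=-k\ln(1-y)\in[0,2ky]$, we obtain
$$\epsilon_n\le\ln{\rm av}\,e^{-Y}+{\rm av}\,Y\le\tfrac12{\rm av}\,Y^2\le\frac{4k^2(e^{|s|/k}-1)^2}{M+1}\le\frac{5s^2k}{n+1}\le\frac P{n+1}.$$

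**Second bound.** We derive two identities of the ladder type studied in [16]. Let $\partial=z\,d/dz$ and $\zeta=e^{i\pi X}$. Let $\kappa$ be the value of $\phi$ on $A$ minus its value off $A$. For a Laurent polynomial $g$ with real coefficients,
$${\rm av}(\phi\,\partial g)=\frac\kappa\pi\,{\rm Im}\,g(\zeta).$$
Apply this to $g=z\Phi_n\overline{\Phi_n^*}$ and to $g=z|\Phi_n|^2$.

Both $z\Phi_n$ and $\Phi_n^*$ are orthogonal to $z,\dots,z^n$. The two left sides therefore reduce to
$$\langle\partial(z\Phi_n),\Phi_n^*\rangle=(n+1)v_nh_n,$$
$$\langle\partial(z\Phi_n),\Phi_n\rangle=-\big[x_{n,1}+(n+1)v_nv_{n-1}\big]h_n .$$
With $u_n=\kappa|\Phi_n(\zeta)|^2/(\pi h_n)$, this gives
$$(n+1)|v_n|\le|u_n|,\qquad \sigma u_n=-x_{n,1}-(n+1)v_nv_{n-1}.\tag{23}$$

Put $R=1+P$. If $n<4R$, then $\epsilon_n-\epsilon_{n+1}\le P/n\le4PR/n^2$, which suffices.

Otherwise let $\mu=\lfloor n/R\rfloor\ge n/(2R)$. Since $\sum_{i\ge n}v_i^2\le P/n\le1/4$, some $j\in[n+1,n+\mu]$ satisfies $|v_jv_{j-1}|\le2PR/n^2$. By (6), (23) and $n\sigma\ge1$,
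$$|u_j|\le|s|/\pi+7PR .$$
For $i\ge n$ we have $|v_i|\le1/2$, so the recursion gives
$$|u_{i+1}|\ge(1-|v_i|)^2|u_i|\ge e^{-3|v_i|}|u_i| .$$
Also $\sum_{i=n}^{j-1}|v_i|\le\sqrt{\mu P/n}\le1$. Hence $|u_n|\le e^3|u_j|$, and
$$\epsilon_n-\epsilon_{n+1}\le2v_n^2\le\frac{2e^6(|s|/\pi+7PR)^2}{n^2}.\qquad∎$$

## Appendix B. Counting inversions

We prove $\mathcal I_+\ge c\min(\mathcal Q_+,J^2)$; the other side is identical. Regard all negative modes as occupied. There are $p$ holes below $N_+$ and the same number of particles at or above $N_+$. Call these the defects. Put $b=\lceil J/2\rceil$.

**Case $p\ge b/2$.** Let $n_i$ be the occupation of the cell $[N_++ib,\,N_++(i+1)b)$. Modes in adjacent cells are at most $J$ apart, so
$$\mathcal I_+\ge\sum_i(b-n_{i-1})\,n_i .$$
Assume that $\mathcal I_+<b^2/16$. If $n_0\le b/2$, induction gives $n_i<b/8$ for all $i\ge1$, and then $\sum_{i\ge1}n_i\le2\mathcal I_+/b<b/8$. Since $\sum_{i\ge0}n_i=p$, we conclude in any case that $n_0>3b/8$.

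The same argument for holes gives $b-n_{-1}>3b/8$. Then $\mathcal I_+>9b^2/64$, a contradiction. Thus $\mathcal I_+\ge b^2/16$.

**Case $p<b/2$.** Let $f$ be the number of defects with $\rho>b$. For each of them, consider the $b$ neighbouring modes towards the Fermi point. These lie on the same side of that point, and fewer than $b/2$ of them are defects. Hence $\mathcal I_+\ge fb/2$.

Let $p_1$ particles and $p_2$ holes have $\rho\le b$. They form pairs with each other, so $p_1p_2\le\mathcal I_+$. Since $|p_1-p_2|\le\min(f,b/2)$,
$$p_1^2+p_2^2=2p_1p_2+(p_1-p_2)^2\le3\mathcal I_+ .$$
The sum of $\rho$ over these particles equals $p_1(p_1+1)/2$ plus the number of counted pairs they form with empty modes at or above $N_+$. The analogous identity holds for the holes. Therefore
$$\mathcal Q_+\le fJ+\mathcal I_++p_1^2+p_2^2\le8\,\mathcal I_+ .\qquad∎$$
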